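# The exact weight of D-instanton probes of $\mathcal N=2$ non-conformal geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The center of mass of a cluster of fractional D-instantons is known to be distributed, already at finite $N$, over $AdS_5\times S^1$ with a running coupling. The coefficient of this distribution is a multi-instanton integral which has been left unevaluated. We compute it for all instanton numbers and finite $N$, in pure $\mathcal N=2$ Super Yang-Mills and in every sector of the $\mathbb Z_p$ quiver theories with $\sum_qk_qb_q\ge4$, the $b_q$ being the one-loop $\beta$-function coefficients. It is proportional to a convergent Chern–Weil integral, whose value is a rational number given by a finite recursion over Young diagrams. In the pure $SU(N)$ theory the coefficient is non-zero exactly when $k=1$ or $N\ge3$.

**Keywords:** Instantons, Non-conformal gauge theories, ADHM construction, Localization

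## 1. Introduction

Two lines of work meet in the problem studied here.

The first is the use of D-instantons as probes of holographic backgrounds. In superconformal theories the large $N$ multi-instanton measure reproduces the $AdS$ geometry, and its coefficient is known for all instanton numbers [1, 2]. Fucito, Morales and Tanzini [3] showed that the geometry appears at finite $N$, and without conformal invariance. For $k_q$ fractional instantons in the $\prod_qU(N_q)$ theory of D3-branes on $\mathbb R^4/\mathbb Z_p$ they found, omitting the classical action,

$$
Z_{k,N}=D_{k,N}\int d^4x\,r^3dr\,d\vartheta\;e^{4i\vartheta}\,(re^{i\vartheta})^{-\sum_qk_qb_q}\,d^4\xi\,d^4\bar\eta ,\qquad b_q=2N_q-N_{q+1}-N_{q-1}. \tag{1.1}
$$

The coefficient $D_{k,N}$, called $d_{k,N}$ in the pure theory, was left as an integral over the relative moduli. Later work obtained the non-perturbative profile of the running coupling [4, 5]. To our knowledge it has remained unknown, beyond one instanton, whether $D_{k,N}$ is finite and whether it is non-zero.

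The second line is localization [6], on which current finite and large $N$ instanton computations rest (see [7] for a recent example). It evaluates the measure in the presence of a Fayet–Iliopoulos term. That term lifts the scale and superconformal modes displayed in (1.1), so it must be removed to obtain $D_{k,N}$. Hollowood [8] pointed out that the integrals are discontinuous when this is done, and compared the two sides for the prepotential at one and two instantons. Here we need the discontinuity for all instanton numbers and for insertions of arbitrarily high dimension.

Set $K=\sum_qk_q$ and $n=\sum_qk_qb_q-4$, and assume $n\ge0$. This always holds in the pure theory. In the normalization fixed by (2.4) below, our results are the following.

1. $D_{k,N}=\pi K^{-n}I_k$, where $I_k$ is the absolutely convergent Chern–Weil integral (3.6).
2. For all $k_q$ and $N_q$, $I_k$ is a rational number, given by the finite recursion (4.7), (4.8).
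3. In the pure $SU(N)$ theory $(-1)^{kN}d_{k,N}>0$ if $k=1$ or $N\ge3$, while $d_{k,2}=0$ for $k\ge2$.

We do not treat $n<0$, which includes conformal theories and regular probes. For $k\geq3$ we give the recursion and have no closed form.

Several ingredients are borrowed. The two-form $c_1(V)$ is the magnetic field induced on moduli space by a five-dimensional Chern–Simons term. Its one-instanton form and its vanishing for $SU(2)$ are known [9]. Partition functions with higher Casimirs were introduced in [10]. Our subtraction is analogous to the Birkhoff factorization of quasimap theory [11]. The separation of scales in appendix A is close in spirit to the description of quiver metrics at infinity in [12].

The paper is organized as follows. Section 2 recalls the measure. Section 3 reduces its coefficient to a Chern–Weil integral and finds its sign. Section 4 evaluates that integral, and section 5 works out one and two instantons. The two appendices contain the analysis of small instantons and the proof of non-vanishing.

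## 2. The instanton measure as a differential form

Let $V=\oplus V_q$ and $W=\oplus W_q$ be the Chan–Paton spaces, of dimensions $k_q$ and $N_q$. We take $N_q\ge2$ whenever $k_q>0$; the restriction $N\geq 2k$ needed for the gauge invariant variables of [3] plays no role. The moduli $X=(w,a)$ are block diagonal and satisfy

$$
\mu^c(X)\equiv\bar w\sigma^cw-i\bar\eta^c_{mn}[a_m,a_n]=\kappa^2\delta^{c3}\,\mathbf 1 . \tag{2.1}
$$

Denote by $M^\kappa_k$ the space of solutions with trivial stabilizer, modulo $G=\prod_qU(k_q)$. It is hyperkähler, of dimension $4\sum k_qN_q$. The measure (1.1) lives on $M_k\equiv M_k^0$.

The bundle $V$ has a connection $A$, defined by requiring $\delta X-A(\delta X)X$ to be orthogonal to the $G$-orbit. Define $L$ on $\mathfrak g={\rm Lie}\,G$ by $\langle\xi,L\eta\rangle=\langle\xi X,\eta X\rangle$. On horizontal vectors the curvature satisfies

$$
\langle\xi,L\,F(u,u')\rangle=2\langle\xi u,u'\rangle . \tag{2.2}
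$$

From now on we absorb $i/2\pi$ into curvatures, so that $c_1(V)={\rm tr}F$.

Let $S_L,S_R$ be the doublets of $SU(2)_L,SU(2)_R$. The bifundamental zero modes span the kernel $B_{qq'}$ of the fermionic ADHM constraint

$$
\mathcal D:\ {\rm Hom}(W_q,V_{q'})\oplus{\rm Hom}(V_q,W_{q'})\oplus{\rm Hom}(V_q,V_{q'})\otimes S_L\longrightarrow{\rm Hom}(V_q,V_{q'})\otimes S_R . \tag{2.3}
$$

Equivalently, $B_{qq'}$ describes the directions in the $(q,q')$ block orthogonal to all quaternionic multiples of the gauge directions. It has rank $k_qN_{q'}+k_{q'}N_q$ and carries the projected connection.

After the twist, the adjoint fermions are the one-forms $dX$. Integrating out the Lagrange multipliers and the fields charged under $\mathbb Z_p$ gives the standard form of the measure [2, 3, 13]:

$$
\int_{M_k}\int\frac{d\phi\,d\bar\phi\,\det L}{\pi^{\dim G}}\;e^{-\langle\bar\phi,L(\phi-F)\rangle}f(\phi),\qquad f(F)=\prod_qe(B_{q,q+1}). \tag{2.4}
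$$

Here $e$ is the Euler form and $f$ is the determinant of the bifundamental modes. It is holomorphic in $\phi$, and homogeneous of degree $\sum_q{\rm rk}\,B_{q,q+1}$ when two-forms are given degree one. In the pure theory $f=1$.

Equation (2.4) fixes our normalization, which is the one used in localization. Rescaling $\phi$ or the zero modes changes $D_{k,N}$ by a constant and by a redefinition of the dynamical scales.

## 3. On the coefficient of the $AdS_5\times S^1$ measure

Translations, dilatations and $SU(2)_R$ act on $M_k$ by $X\to Xu+x$, with $u\in\mathbb H^*$ and $x\in\mathbb H$. The eight generators are horizontal, because $\mu=0$, and they preserve $A$ and the kernel of $\mathcal D$. The curvatures of $V$ and $B_{qq'}$ therefore descend to

$$
Q_k=M_k/(\mathbb R^4\rtimes\mathbb H^*),\qquad\dim Q_k=\dim M_k-8 , \tag{3.1}
$$

the quaternionic Kähler orbifold of [14]. Integrals over $Q_k$ include the inverse order of the generic isotropy group.

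The eight exact fermionic modes are $\xi=dx$ and $\bar\eta=u^{-1}du$. The accompanying bosonic measure is $2\pi^2\,d^4x\,d\rho/\rho$, with $\rho=|u|$. As in [3], the position of the probe is $z=re^{i\vartheta}={\rm tr}\,\phi/K$.

### 3.1 Pure $\mathcal N=2$ Super Yang-Mills

Put $c={\rm tr}F/K$ and $\ell=\langle\mathbf 1,L^{-1}\mathbf 1\rangle/K^2$, so that $\ell\propto\rho^{-2}$. At fixed $z$ the Gaussian integral in (2.4) gives

$$
\frac1{\pi\ell}\exp\Big(-\frac{|z|^2-\bar zc}{\ell}\Big). \tag{3.2}
$$

The top form on $Q_k$ is the term in $c^n$, with $n=2kN-4$. The scale integral is

$$
\int_0^\infty\frac{d\rho}\rho\,\ell^{-m-1}e^{-|z|^2/\ell}=\frac{m!}{2|z|^{2m+2}} . \tag{3.3}
$$

Using it with $m=n$ leaves $\pi c^nz^{-n}|z|^{-2}d^2z$. This is (1.1), with

$$
d_{k,N}=\pi k^{-n}I_k,\qquad I_k=\int_{Q_k}c_1(V)^{2kN-4}. \tag{3.4}
$$

The integrand has a fixed sign. By (2.2), $c_1(V)(u,u')$ is proportional to $\langle\xi u,u'\rangle$ with $\xi=iL^{-1}\mathbf 1$, and $\xi$ commutes with the three complex structures. In a suitable quaternionic frame,

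$$
c_1(V)=\sum_{j=1}^{kN-2}\lambda_j\,(dx^1\wedge dx^2-dx^3\wedge dx^4)_j,\qquad c_1(V)^n=(-1)^{kN}n!\prod_j\lambda_j^2\;{\rm vol}. \tag{3.5}
$$

Thus $(-1)^{kN}I_k\ge0$, with equality only if $c_1(V)$ is degenerate everywhere on $Q_k$. Appendix B excludes this for $N\ge3$.

For $N=2$ one can use the $Sp(1)$ form of the ADHM data, in which $A$ takes values in $\mathfrak{so}(k)$ [9]. Then $c_1(V)=0$, so $d_{k,2}=0$ for $k\ge2$. For $k=1$, $Q_1$ is a point with isotropy $\mathbb Z_2$, and $I_1=1/2$. This gives result 3.

### 3.2 Adding bifundamental matter

Let $\hat e=L^{-1}\mathbf 1/(K\ell)$, which is scale invariant. The Gaussian integral now multiplies (3.2) by

$$
f\big(F+(z-c)\hat e\big)=\sum_{j\ge0}z^jf_j .
$$

The form $f_j$ must be completed to a top form by $c^{n+j}$. Since $n\ge0$, every $j$ occurs. The factorial in (3.3), with $m=n+j$, cancels the one from the exponential. Each term then has the same dependence on $z$, and their sum is

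$$
\pi z^{-n}|z|^{-2}\sum_jc^{n+j}f_j=\pi z^{-n}|z|^{-2}\,c^nf(F).
$$

Therefore

$$
D_{k,N}=\pi K^{-n}I_k,\qquad I_k=\int_{Q_k}c_1(V)^n\prod_qe(B_{q,q+1}). \tag{3.6}
$$

The space $Q_k$ is in general non-compact, and the curvatures are singular on small instantons. Convergence is established in the next section, together with the value of the integral.

## 4. Small instantons and localization

We now work equivariantly for the torus $T$ whose parameters are the vevs $v_u$ and $\epsilon_{1,2}=h\pm\epsilon$. The parameter $h$ belongs to $SU(2)_R$.

### 4.1 The limit of vanishing Fayet–Iliopoulos term

Regard a marked point $x\in\mathbb R^4$ as an instanton of an extra node with $k=1$, $N=0$ and no Fayet–Iliopoulos term. For $\kappa=0$ the kernel of $\mathcal D$ between this node and node $q$ is the gauge bundle $E_q(x)$, of rank $N_q$.

For $\kappa>0$ this $\mathcal D$ need not be onto. We add to its domain a copy of its target, mapped by $\kappa\mathbf 1$, and define the virtual bundle with connection

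$$
E_q(x)=\ker(\mathcal D\oplus\kappa)\ominus(V_q\otimes S_R).
$$

At $\kappa=0$ this is the previous bundle.

A *local operator* $\gamma(E)$ is a formal series in a variable $t$ and in counting parameters $\Lambda_q$, with no term of order $\Lambda^0$. Its coefficients are polynomials in $h$, $\epsilon$ and the ${\rm ch}_m(E_q)$.

We also need an infrared regulator. Choose finitely many holomorphic gauge invariant polynomials $\pi_\nu$ in $X$ and the marked points. They are to be $T$-eigenfunctions of positive degree whose only common zero on $\mu=0$ is the origin; such polynomials exist by the Kempf–Ness theorem. On the space with coordinates $\pi_\nu$ put

$$
\mathcal P=\chi+d\chi\wedge\frac{\lambda}{d_T\lambda},\qquad\lambda=\sum_\nu{\rm Im}(\bar\pi_\nu d\pi_\nu). \tag{4.1}
$$

Here $d_T$ is the equivariant differential and $\chi$ is an invariant cutoff equal to $1$ near the origin. For large $h$, the form $\mathcal P$ is smooth, compactly supported and $d_T$-closed. Its component of degree $2j$ is $O(h^{-j})$.

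With $\alpha=e^{tc_1(V)}\prod_qe(B_{q,q+1})$ and $\Lambda^k=\prod_q\Lambda_q^{k_q}$, define

$$
Z[\gamma]=\sum_{k,J}\frac{\Lambda^k}{J!}\int_{M^\kappa_k\times\mathbb R^{4J}}\alpha\,\prod_{i=1}^J\gamma(E(x_i))\;\mathcal P . \tag{4.2}
$$

For $\kappa>0$ this localizes on tuples $Y$ of Young diagrams [6]:

$$
Z[\gamma]=\sum_Y\Lambda^{|Y|}\,e^{tc_1(V)}\prod_q\frac{e(B_{q,q+1})}{e(e^hB_{qq})}\;\exp\frac{\gamma(E)}{\epsilon_1\epsilon_2}. \tag{4.3}
$$

In (4.3), $e$ is the product of the weights of a character. With $\varpi=2\cosh h-2\cosh\epsilon$, the characters are

$$
W_q=\sum_ue^{v_u},\qquad V_q=\sum_u\sum_{(i,j)\in Y_u}e^{v_u+h+(i-1)\epsilon_1+(j-1)\epsilon_2},
$$

$$
E_q=W_q-\varpi V_q,\qquad B_{qq'}=W_q^*V_{q'}+V_q^*W_{q'}-\varpi V_q^*V_{q'},
$$

where $u$ runs over the colors of node $q$.

Let $R[\gamma]$ denote (4.2) at $\kappa=0$. Define also the centered integral without regulator,

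$$
C[\gamma]=\sum_{k\ne0,\,J}\frac{\Lambda^k}{J!}\int_{(M^1_k\times\mathbb R^{4J})/\mathbb R^4}\alpha\,\prod_i\gamma(E(x_i)). \tag{4.4}
$$

Appendix A shows that the integrals in $R$ and $C$ converge absolutely. Each coefficient of $C[\gamma]$ is therefore a polynomial in $h$, $\epsilon$ and the vevs, symmetric in the vevs of each node. So $C[\gamma]$ is a local operator on bundles of ranks $N_q$.

The appendix also shows that, as $\kappa\to0$, each integral in (4.2) tends to a sum over ways of grouping some of the instantons, and all of the marked points, into pointlike clusters. The clusters contribute as follows.

- A cluster at $x$ containing instantons gives the corresponding term of (4.4), with the vevs replaced by the equivariant curvature of $E(x)$.
- A lone marked point gives $\gamma$.
- Several marked points without instantons give zero, since the integrand is constant in their relative positions.

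The clusters are unordered and $\alpha$ is multiplicative, so the sum exponentiates:

$$
Z[\gamma]=R\big[\gamma+C[\gamma]\big]. \tag{4.5}
$$

The regulator on each stratum is the restriction of (4.1), which is again of the allowed kind. Induction on $K$, applied to the individual integrals, shows that those in $R$ do not depend on this choice. This justifies using one symbol $R$ in (4.5).

### 4.2 The subtraction formula

We do not need to compute (4.4). It is fixed by the behavior at large $h$ of $R_k$, the coefficient of $\Lambda^k$ in $R[0]$.

At $\kappa=0$ the form $\alpha$ is independent of $h$, because the generator of $U(1)\subset SU(2)_R$ is horizontal and acts trivially on the domain of $\mathcal D$. Moreover $\alpha$ has no components along the eight directions in (3.1). Those must be supplied by $\mathcal P$, and hence $R_k=O(h^{-4})$ for $k\ne0$.

The leading term comes from the eight-form part of $\mathcal P$ at $v=\epsilon=0$. An orbit is parametrized by the linear map $(x,u)\mapsto Xu+x$ on $\mathbb H^2=\mathbb C^4$, and the integral of $\mathcal P$ over it localizes to $h^{-4}$. Therefore

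$$
R_k=O(h^{-4}),\qquad\lim_{h\to\infty}h^4\,\partial_t^nR_k\big|_{t=0}=I_k . \tag{4.6}
$$

The same fibration, with absolute convergence on $M_k$, shows that (3.6) converges absolutely.

The coefficient of $\Lambda^k$ in $C[\gamma]$ involves only terms of $\gamma$ of lower charge. We can thus solve $\beta+C[\beta]=0$ order by order, on bundles of ranks $N_q$. At each order we extend the solution $\beta_k$ to virtual bundles by any homogeneous polynomial in the ${\rm ch}_m(E_q)$ that restricts to it. By (4.5), $Z[\beta]=R[0]$.

Write $Z_k[\beta_{<}]$ for the coefficient of $\Lambda^k$ in (4.3), computed with the terms of $\beta$ of total charge below $K$. Then

$$
R_k=Z_k[\beta_<]+\frac{\beta_k(W)}{\epsilon_1\epsilon_2}.
$$

By (4.6), $\epsilon_1\epsilon_2R_k$ tends to zero at large $h$, whereas $\beta_k$ is a polynomial. Hence

$$
\boxed{\ \beta_k(W)=-\Big[\epsilon_1\epsilon_2\,Z_k[\beta_<]\Big]_+\ } \tag{4.7}
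$$

where $[\ ]_+$ is the polynomial part in $h$ at fixed $v$ and $\epsilon$.

At order $t^n$, $Z_k[\beta_<]$ is homogeneous of degree $-4$. The corresponding term of $\beta_k$ would have degree $-2$, so it is absent. Also, $Z_k[\beta_<]$ is regular at $v=\epsilon=0$, as (4.1) and (4.2) show. The limit (4.6) is then an evaluation:

$$
\boxed{\ I_k=\partial_t^n\,Z_k[\beta_<]\,\Big|_{t=0,\ v=0,\ \epsilon_1=\epsilon_2=1}\ } \tag{4.8}
$$

Equations (4.3), (4.7) and (4.8) involve finitely many Young diagrams and powers of $t$, and only rational functions with rational coefficients. This establishes results 1 and 2.

## 5. One and two instantons

In the pure theory, (4.3) with $\gamma=0$ is the contour integral [6]

$$
Z_k=\frac{(-1)^{k(N-1)}}{k!}\Big(\frac{2h}{\epsilon_1\epsilon_2}\Big)^k\oint\prod_i\frac{d\phi_i}{2\pi i}\frac{e^{t\phi_i}}{\prod_u[(\phi_i-v_u)^2-h^2]}\prod_{i<j}\frac{\phi_{ij}^2(\phi_{ij}^2-4h^2)}{(\phi_{ij}^2-\epsilon_1^2)(\phi_{ij}^2-\epsilon_2^2)} . \tag{5.1}
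$$

Define

$$
\langle\!\langle\psi\rangle\!\rangle=2\,{\rm Res}_{\phi=1}\frac{\psi(\phi)}{(\phi^2-1)^N},\qquad g_m=\langle\!\langle\phi^m\rangle\!\rangle=\binom{(m-1)/2}{N-1}.
$$

For $k=1$, (4.8) gives

$$
I_1=(-1)^{N-1}g_{2N-4}=(-1)^N2^{3-2N}\frac{(2N-4)!}{(N-1)!\,(N-2)!}. \tag{5.2}
$$

The Catalan number is the degree of $Q_1={\rm Gr}_2(\mathbb C^N)$. The same factorials follow from the one-dimensional integral to which the formula of [3] reduces at $k=1$.

For $k=2$ we have $n=4N-4$. Let $s_i(E)$ be the complete symmetric functions of the Chern roots of $E$. Expanding (5.1) in the vevs, (4.7) gives, at $h=1$,

$$
\beta_1=(-1)^N\sum_{i,j\ge0}s_is_j\sum_{m\ge2N+i+j-2}\frac{t^m}{m!}\,\mathcal R_{mij},\qquad\mathcal R_{mij}=2\,{\rm Res}_{\phi=1}\frac{\phi^m}{(\phi+1)^{N+i}(\phi-1)^{N+j}} .
$$

In the one-instanton sector at the point (4.8), $s_0=1$, $s_1=0$ and $s_j=-(j-1)\phi^{j-2}$ for $j\ge2$.

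The disconnected terms combine into $\frac12(Z_1+\beta_1(W))^2$, whose degree in $t$ is less than $n$. So $I_2=\mathsf A_N-\mathsf C_N$, where $\mathsf A_N$ comes from the connected part of (5.1) and

$$
\mathsf C_N=\sum_{(i,j)\ne(0,0)}\ \sum_{m=2N+i+j-2}^n\binom nm\,\mathcal R_{mij}\,\langle\!\langle\phi^{n-m}s_is_j\rangle\!\rangle . \tag{5.3}
$$

To find $\mathsf A_N$, put $g(x)=\frac12\langle\!\langle e^{-x\phi}\rangle\!\rangle$. A Fourier transform turns the connected part of (5.1) into

$$
\int_0^\infty dx\,(1-3x)e^{-x}\,g(x+|t|)\,g\big(\big|x-|t|\big|\big).
$$

Replacing the last factor by $g(x-|t|)$ gives a polynomial in $t$ of degree at most $2N-2<n$. The difference is an integral over $0<x<|t|$, and expanding it yields

$$
\mathsf A_N=-\sum_{\substack{l+a+m=n-1\\m\ {\rm odd}}}\frac{1+3l}2\,g_ag_m\sum_{i=0}^a2^i\binom{l+i}i\binom{m+a-i}m . \tag{5.4}
$$

The first values are:

| $N$ | $\mathsf A_N$ | $\mathsf C_N$ | $I_2$ | $d_{2,N}$ |
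|---|---|---|---|---|
| 2 | $1/4$ | $1/4$ | $0$ | $0$ |
| 3 | $7/16$ | $441/1024$ | $7/1024$ | $7\pi/2^{18}$ |
| 4 | $-23/32$ | $-7051/8192$ | $1163/8192$ | $1163\pi/2^{25}$ |

These provide a check, since section 3.1 made no use of localization. The unsubtracted term $\mathsf A_N$ fails to vanish for $N=2$ and has the wrong sign for $N=4$. The subtraction corrects both.

## A. Appendix: the small instanton limit

We prove the statements used in section 4.1. Let $\omega$ be a product of characteristic forms of $V_q$, $B_{qq'}$ and $E_q(x_i)$ with a smooth compactly supported form in the $\pi_\nu$. Let $d=\dim(M^\kappa_k\times\mathbb R^{4J})$.

Here $V$ includes one line for each marked point, and $X$ includes their positions. The constraint is $\mu(X)=\kappa^2\zeta$, with $\zeta$ vanishing on those lines. We let $U(V)$ act on the space of all ADHM data for $(V,W)$, although our families and gauge transformations are block diagonal.

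Recall the structure of the zero level [15]. A solution $y$ of $\mu=0$ is the sum of regular data on a subspace $V^0$ and of clusters $w=0$, $a=x_b\mathbf 1$ on subspaces $V_b$, with distinct $x_b$. Its stabilizer is $H=\prod_bU(V_b)$.

The *slice* at $y$ is the orthogonal complement of the $H$-fixed vectors and of $\mathbb H\cdot\mathfrak u(V)y$. It is the sum of the centered ADHM spaces for $(V_b,E(x_b))$. Indeed, the gauge directions fill the blocks between different clusters, and between $V_b$ and $V^0\oplus W$ they fill the complement of $E(x_b)$.

### A.1 Separation of scales

Consider a family of solutions $X(s,\sigma)$ with $\kappa=s^m$, analytic in $s\ge0$ and in $\sigma$, which ranges over a $d$-dimensional ball. We shrink the ball whenever needed, so that orders in $s$ and stabilizer types are constant.

We construct constant groups $U(V)=H_0\supset H_1\supset\dots\supset H_l$ and exponents $0=e_0<e_1<\dots<e_l=m$. Let $P_j$ be the average over $H_j$ for $1\le j\le l$, with $P_0=0$ and $P_{l+1}=1$. In a suitable gauge we shall have

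$$
X=\sum_{j=0}^lX_j,\qquad X_j=(P_{j+1}-P_j)X=s^{e_j}\big(y_j+O(s)\big). \tag{A.1}
$$

Given $H_j$ with $j\ge1$, let $e_j$ be the smaller of $m$ and the order of $(1-P_j)X$. Let $y_j$ be the coefficient of $s^{e_j}$ in that vector, and take $y_0=X(0,\sigma)$. If $e_j=m$ we stop.

Otherwise let $H_{j+1}$ be the stabilizer of $y_j$ in $H_j$, made constant by a gauge transformation. The implicit function theorem gives a further transformation in $H_j$, equal to $1+O(s)$, which imposes

$$
(1-P_{j+1})X\perp\mathfrak h_jX_j .
$$

Neither transformation disturbs the earlier conditions.

These conditions give $y_j\perp\mathfrak h_iy_i$ for $i<j$. Now restrict the constraint to $\mathfrak h_i$ and take its part of zero $H_j$-average. The cross term between $P_jX$ and $(1-P_j)X$ must be $O(s^{2e_j})$. Its coefficient at order $s^{e_i+e_j}$ therefore vanishes, and so

$$
y_j\perp\mathbb H\cdot\mathfrak h_iy_i\qquad(i<j). \tag{A.2}
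$$

The constraint restricted to $\mathfrak h_j$ gives $\mu_{\mathfrak h_j}(y_j)=0$ for $j<l$, and $\mu_{\mathfrak h_l}(y_l)=\zeta|_{\mathfrak h_l}$.

By induction, each $y_j$ with $j\geq1$ is a collection of centered ADHM data in the slice at $y_{j-1}$. They solve (2.1) with $\kappa=0$ for $j<l$, and with $\kappa=1$ for $j=l$.

Modulo gauge transformations, $(y_0,\dots,y_l)$ ranges over a space of dimension $d$. Indeed, each regular instanton of node $q$ contributes $4N_q$ at the level where it appears, and each marked point contributes $4$ at the last level. Each cluster contributes $4$ for its position and loses $4$ by being centered at the next level.

### A.2 Limit of the connections

Let $\mathfrak m_i=\mathfrak h_i\ominus\mathfrak h_{i+1}$, with $\mathfrak h_{l+1}=0$. Split it into $\mathfrak m_{ii}=P_{i+1}\mathfrak m_i$ and $\mathfrak m_{ij}=(P_{j+1}-P_j)\mathfrak m_i$ for $j>i$. In computing $A$ we keep the parts lying in $\mathfrak g$.

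Call a vector $u$ *ordered* if $(1-P_j)u=O(s^{e_j})$ for every $j$. The vector $\delta X$ is ordered when $\delta$ is a derivative in $\sigma$ or a generator of $T$. Two estimates hold for $\eta\in\mathfrak m_{ij}$.

(a) The vector $s^{e_j-e_i}\eta X$ is ordered. It is $O(s^{e_j})$ because $\eta P_i=0$, and $\eta$ commutes with $P_r$ for $r>j$.

(b) If $u$ is ordered, then $\langle u,\eta X\rangle=O(s^{e_i+e_j})$. Indeed $\langle P_ju,\eta P_jX\rangle=0$, and what remains is $\langle(1-P_j)u,\eta X\rangle-\langle\eta P_ju,(1-P_j)X\rangle$.

Write $A(\delta X)=\sum s^{e_j-e_i}\xi_{ij}$ with $\xi_{ij}\in\mathfrak m_{ij}$. Divide the equation $\langle\delta X-A(\delta X)X,\eta X\rangle=0$, for $\eta\in\mathfrak m_{ij}$, by $s^{e_i+e_j}$. By (a) and (b), the resulting linear system is analytic at $s=0$.

Its matrix is conjugate, by ${\rm diag}(s^{e_j})$, to $L$ with the rows and columns in $\mathfrak m_i$ divided by $s^{e_i}$. The latter tends to the Gram matrix of the spaces $\mathfrak m_iy_i$, which is invertible by (A.2). So the $\xi_{ij}$ are analytic, and $A(\delta X)\to\sum_j\xi_{jj}$. The limit is determined recursively by

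$$
\big\langle\delta y_j-(\xi_{00}+\dots+\xi_{jj})y_j,\ \eta y_j\big\rangle=0,\qquad\eta\in\mathfrak m_{jj}. \tag{A.3}
$$

The image of $\mathcal D^\dagger$ is spanned by quaternionic multiples of $\beta X$, with $\beta$ in an off-diagonal block of $\mathfrak u(V)$. For $\beta\in\mathfrak m_j$ the leading term is $s^{e_j}\beta y_j$. For a marked node and $j=l$ it is supplemented by the extra component $\kappa\beta$. These leading terms are independent, and those with different $j$ are orthogonal by (A.2). Hence the projectors defining $B_{qq'}$ and $E_q(x_i)$ are analytic too, and their limits are determined by the $y_j$.

It follows that $\omega$ has a finite limit on the ball. If $l\ge2$, neither (A.3) nor the projectors change when $y_1\neq 0$ is multiplied by a positive function. The limit is then pulled back from a space of dimension $d-1$. *So its top component vanishes whenever there is a scale intermediate between $1$ and $\kappa$.*

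### A.3 Clusters of size $\kappa$

Near a point $y$ of a stratum write $X=y+\kappa y_1+\kappa^2u$, with $y_1$ in the slice and $u\in{\rm Im}\,\mathbb H\cdot\mathfrak gy$. The constraint divided by $\kappa^2$ is regular at $\kappa=0$. It determines $u$, and it puts $y_1$ in the product of the centered spaces appearing in (4.4).

The family of moduli spaces thus acquires a smooth boundary face, fibered over the stratum with that product as fiber. By A.2 with $l=1$, $\omega$ extends smoothly to this face.

In (A.3), $\xi_{00}$ is the connection of the regular part. The term $\xi_{11}$ is the connection of each cluster, with derivatives made covariant under the connection of $E(x_b)$. Similarly, $B_{qq'}$ splits into the bundle of the regular part and those of the clusters, and $E_q(x_i)$ becomes the virtual bundle of the cluster containing $x_i$.

The forms on the face are therefore obtained from the equivariant forms of the clusters by substituting the curvature of $E(x_b)$ for the vevs. This substitution commutes with integration over the fiber ([16], section 7.6). We obtain the cluster contributions listed in section 4.1.

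### A.4 Absence of other contributions

Let $\varrho(X,\kappa)$ be the supremum of the $\delta\le1$ with the following property: $X$ is within $\kappa/\delta$ of a zero-level point whose distance from the boundary of its stratum is at least $\delta$. This is a positive semialgebraic function.

For small $\kappa$, a region with $\varrho\ge\delta$ and $X$ bounded is covered by compact pieces of the charts of A.3. A family with $l=1$ has $\varrho$ bounded below, since $X_0$ is within $O(\kappa^2)$ of the stratum. So $\varrho\to0$ implies $l\ge2$.

For estimates we may replace the smooth factor in $\omega$ by products of $d\pi_\nu$ and $d\bar\pi_\nu$ on a bounded set, and take real and imaginary parts. All forms are then algebraic.

Apply resolution of singularities [17] to the $(d+1)$-dimensional family with $0<\kappa\le1$. Up to a set of lower dimension, it is covered by finitely many injective semialgebraic charts $(0,1)^{d+1}$, analytic up to the boundary. In each of them, up to non-vanishing analytic factors,

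$$
\kappa=\prod z_i^{\mathsf a_i},\qquad\varrho=\prod z_i^{\mathsf c_i},\qquad\omega\wedge\frac{d\kappa}\kappa=\prod z_i^{\mathsf b_i}\frac{dz_i}{z_i}.
$$

If $\mathsf a_i=0$, then $\mathsf b_i>0$, since $\omega$ is smooth for $\kappa>0$. If $\mathsf a_i>0$, approach $z_i=0$ at generic values of the other coordinates. By Puiseux expansion this lifts, after a ramified change of parameter, to a family as in A.1. Then A.2 gives $\mathsf b_i\ge0$, with strict inequality if $\mathsf c_i>0$.

At most one $\mathsf b_i$ vanishes in each chart. Otherwise the integral of $|\omega|$ at fixed $\kappa$, over a region with $\varrho$ bounded below, would grow like $|\log\kappa|$. That contradicts A.3.

Consequently, for some $\theta>0$, the integral of $\varrho^{-\theta}|\omega|$ at fixed $\kappa$ is bounded uniformly as $\kappa\to0$. The region $\varrho<\delta$ contributes $O(\delta^\theta)$, so the limit is exactly the sum over the faces of A.3. By Fatou's lemma each face integral converges absolutely.

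The face without pointlike instantons gives the convergence of $R$. The face with a single cluster, for arbitrary equivariant parameters, gives that of each coefficient of (4.4).

## B. Appendix: the rank of $c_1(V)$

We show by induction that, in the pure theory with $N\ge3$, the form $c_1(V)$ has rank $4kN-8$ at some point of $M_k$. For $k=1$ it is half the first Chern form of the tautological plane $\mathcal S$ on ${\rm Gr}_2(\mathbb C^N)$, which is non-degenerate.

Choose $y=(w,a)\in M_{k-1}$ with three properties:

1. $c_1(V)$ has maximal rank at $y$;
2. some $N\times N$ matrix $w\sigma^c\bar w$ is non-zero;
3. the $N\times N$ matrix $w(L^{-1}\mathbf 1)\bar w$ is not scalar.

The second and third hold for an 't Hooft solution in an $SU(2)$ subgroup. There $w\sigma^c\bar w=\sum_i\rho_i^2\sigma^c$, and the last matrix has rank at most $2$ and non-zero trace. All three are analytic non-vanishing conditions on a connected space, so they can be met together.

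Add an instanton of small size $\rho$ at $x$. Its data are $\nu\in{\rm Hom}(S_R,E(x))$, with image a plane $\mathcal S\subset E(x)$. At fixed $(y,x,\mathcal S)$, $\nu$ ranges over a copy of $\mathbb H$.

The argument of A.2 applies with $s=\rho$, also for $\delta=\rho\partial_\rho$, and $\rho\to-\rho$ is a gauge transformation. Hence

$$
c_1(V)=\omega_0+O(\rho^2),\qquad\omega_0=c_1(V)|_y+\tfrac12c_1(\mathcal S), \tag{B.1}
$$

where the $\mathbb H$ directions are measured in the frame $d\nu/\rho$.

*The form $\omega_0$.* The form $c_1(\mathcal S)$ is the sum of the Grassmannian Kähler form, up to sign, and ${\rm tr}(P_{\mathcal S}F_E)$, where $P_{\mathcal S}$ projects on $\mathcal S$.

At large $x$, the lower block of the ADHM frame of $E(x)$ is $-\bar x^{-1}\bar w+O(|x|^{-2})$. The $yy$, $yx$ and $xx$ components of $F_E$ are thus of orders $|x|^{-2}$, $|x|^{-3}$ and $|x|^{-4}$. The leading $xx$ component pairs the matrices $w\sigma^c\bar w$ with a basis of two-forms of one duality.

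Since $N\ge3$, the second property makes its trace against a generic $P_{\mathcal S}$ non-zero. A non-zero real two-form of one duality is non-degenerate, and eliminating the mixed components corrects it only by $O(|x|^{-6})$. So, for large $x$, $\omega_0$ is non-degenerate on the directions of $Q_{k-1}$, $x$ and $\mathcal S$.

*The remaining four directions.* The solution is $X=y+\nu+u+O(\rho^5)$, with $u\in{\rm Im}\,\mathbb H\cdot\mathfrak gy$. Under the stabilizer $U(1)$, with generator $\iota$, the neutral part of $u$ is $O(\rho^2)$ and the charged part is $O(\rho^3)$.

Along the copy of $\mathbb H$ write $A=A_1\iota+\eta+\beta$, with $\eta\in\mathfrak u(k-1)$ and $\beta$ off-diagonal. There $\langle\iota\nu,d\nu\rangle=0$. The orthogonality equations give $\beta=O(\rho^3)$ and, for all $\eta'\in\mathfrak u(k-1)$,

$$
\langle\eta',L_y\eta\rangle=\langle\eta'\nu,d\nu\rangle+O(\rho^4),\qquad A_1=-\frac{\langle\iota\nu,\eta\nu\rangle}{|\nu|^2}+O(\rho^4).
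$$

The component of $\nu$ on which $\eta$ acts is $O(\rho/|x|)$. Therefore

$$
-i\,{\rm tr}A=\langle\xi\nu,d\nu\rangle+O(\rho^4),\qquad\xi=iL_y^{-1}\mathbf 1+O(|x|^{-2}).
$$

The compression of $\xi$ to $\mathcal S$ is

$$
i|x|^{-2}P_{\mathcal S}\,w(L_y^{-1}\mathbf 1)\bar w\,P_{\mathcal S}+O(|x|^{-3}).
$$

By the third property it is not scalar for generic $\mathcal S$. Its scalar part drops out, and its traceless part acts on $\mathbb H$ as a non-zero imaginary quaternion. So the restriction of $c_1(V)$ to $\mathbb H$ is $\rho^2$ times a non-degenerate form, up to $O(\rho^4)$.

By (B.1) the components mixing $\mathbb H$ with the other directions are $O(\rho^2)$, and eliminating them changes this block only by $O(\rho^4)$. For small $\rho$ the rank is therefore

$$
\big(4(k-1)N-8\big)+4+4(N-2)+4=4kN-8,
$$

which completes the induction.

## References

[1] N. Dorey, T.J. Hollowood, V.V. Khoze, M.P. Mattis and S. Vandoren, hep-th/9901128.

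[2] T.J. Hollowood, V.V. Khoze and M.P. Mattis, hep-th/9905209; T.J. Hollowood and V.V. Khoze, hep-th/9908035.

[3] F. Fucito, J.F. Morales and A. Tanzini, *D-instanton probes of N=2 non-conformal geometries*, hep-th/0106061.

[4] M. Billò, M. Frau, F. Fucito, L. Giacone, A. Lerda, J.F. Morales and D. Ricci Pacifici, arXiv:1206.3914.

[5] E. Conde and M. Moskovic, arXiv:1312.0621.

[6] G. Moore, N. Nekrasov and S. Shatashvili, hep-th/9712241; N. Nekrasov, hep-th/0206161; U. Bruzzo, F. Fucito, J.F. Morales and A. Tanzini, hep-th/0211108; H. Nakajima and K. Yoshioka, math/0306198.

[7] M. Billò, L. De Lillo, M. Frau, F. Galvagno, A. Lerda and P. Vallarino, arXiv:2612.02647.

[8] T.J. Hollowood, hep-th/0201075.

[9] Y. Tachikawa, hep-th/0401184; S. Kim, K. Lee and S. Lee, arXiv:0804.1207; B. Collie and D. Tong, arXiv:0804.1772.

[10] A. Losev, A. Marshakov and N. Nekrasov, hep-th/0302191.

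[11] I. Ciocan-Fontanine and B. Kim, arXiv:1304.7056.

[12] P. Dimakis and F. Rochon, arXiv:2410.15424.

[13] N. Dorey, T.J. Hollowood, V.V. Khoze and M.P. Mattis, *The calculus of many instantons*, hep-th/0206063.

[14] A. Swann, Math. Ann. **289** (1991) 421.

[15] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, AMS, 1999, chapter 3.

[16] N. Berline, E. Getzler and M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[17] H. Hironaka, Ann. Math. **79** (1964) 109.
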